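\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathbf{G}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\W}{\mathbf{W}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Nonsymmetric sublinear equations]{Nonsymmetric and parabolic sublinear equations with finite generalized energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\LL u=f(x,u)$, where $f$ is a general sublinear nonlinearity and $\LL$ is a linear operator whose Green kernel $G$ satisfies the complete maximum principle. No symmetry, ellipticity or locality is assumed. For every $\gamma>0$ we obtain matching upper and lower bounds, at every point, for the Green potential of the energy density $u^{\gamma}f(x,u)$. The constants do not depend on $\LL$.

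When the adjoint kernel satisfies the same principle, this gives necessary and sufficient conditions for the existence of a solution with finite generalized energy $\int u^{\gamma}f(x,u)$. We then show that this energy is determined, up to constants, by the quadratic form of $G$ alone. In particular, the solvability conditions are the same for an operator and its adjoint. They are also the same for all uniformly parabolic operators in divergence form with measurable coefficients in an arbitrary cylinder.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
The subject of this paper is the equation $\LL u=f(x,u)$ with zero boundary values, where $\LL$ is a linear operator obeying the maximum principle and $f$ is sublinear in $u$. We treat it in the integral form
\begin{equation}\label{eq}
u=\g f(u),\qquad \g g(x):=\int_X G(x,y)\,g(y)\,dm(y).
\end{equation}
Here $(X,m)$ is a $\sigma$-finite measure space, and $f(u)$ stands for $x\mapsto f(x,u(x))$. A \emph{positive solution} satisfies \eqref{eq} everywhere and $0<u<\infty$ a.e.

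We assume that $G$ is a \emph{Green kernel}, that is, a proper nondegenerate kernel satisfying the complete maximum principle (Definition \ref{def}). Green functions of elliptic operators in divergence or nondivergence form, of parabolic operators, and of $(-\Delta)^\alpha$ with $0<\alpha\le1$ are of this kind.

The nonlinearity is a measurable function $f\colon X\times(0,\infty)\to(0,\infty)$ such that, for some $0<q<1$ and $\beta>0$,
\begin{equation}\label{F}
a^{-\beta}f(x,\lambda)\le f(x,a\lambda)\le a^{q}f(x,\lambda),\qquad a\ge1,\ \lambda>0 .
\end{equation}
It need not be monotone in $\lambda$, and it may be singular at $\lambda=0$. A set on which $f$ vanishes identically is allowed: one restricts $m$ to its complement. The model case is
\begin{equation}\label{model}
f(x,u)=\sigma(x)u^q+\mu(x),\qquad \sigma,\mu\ge0 .
\end{equation}
For $\gamma>0$, the \emph{generalized energy} of the problem is
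\[
\E_\gamma[G,f]:=\int_X u^{\gamma}f(u)\,dm ,
\]
where $u$ is the positive solution, which will be shown to be unique. If there is none, we put $\E_\gamma[G,f]=\infty$.

Following the work of Brezis and Kamin \cite{BK} on bounded solutions, Seesanea and Verbitsky \cite{SV} considered \eqref{model} for symmetric uniformly elliptic operators in divergence form. They proved that a solution of finite generalized energy exists if and only if
\begin{equation}\label{SV}
\int_X(\g\sigma)^{\frac{\gamma+q}{1-q}}\sigma\,dm+\int_X(\g\mu)^{\gamma}\mu\,dm<\infty .
\end{equation}
Their argument, like the weighted norm inequalities of \cite{QV,V1}, is designed for quasi-symmetric kernels, for which $G(x,y)$ and $G(y,x)$ are comparable. The bilateral estimates and the uniqueness theorem of \cite{V2} require a quasi-metric structure as well. Quasilinear elliptic analogues of \eqref{SV} are found in \cite{Ha,HS}, and bounded solutions with several sublinear terms in \cite{SHS}. Klimsiak studied singular nonlinearities for Dirichlet operators \cite{K1}, and gave spectral conditions of Brezis--Oswald type for operators with compact resolvent \cite{K2}. The Cauchy problem for $\partial_tu-\Delta u=u^q$ is treated in \cite{AE}.

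Quasi-symmetry excludes parabolic equations, for which $G(x,y)G(y,x)=0$. We show that the theory does not depend on symmetry or on the form \eqref{model}, and that it has a pointwise version.

Our main estimate compares \eqref{eq} with the \emph{linear} operators $\LL+V_\lambda$, where
\[
V_\lambda:=f(\cdot,\lambda)/\lambda,\qquad \lambda>0 .
\]
For $V\ge0$ and an integer $k\ge1$, let $P_k[V]=\big((\LL+V)^{-1}V\big)^k1$; the precise definition is given in Sect.~\ref{S2}. Put
\[
\W_{k}f(x):=\int_0^\infty P_k[V_\lambda](x)\,\lambda^{\gamma}\,d\lambda .
\]
For nondecreasing $f$ we also use the simpler potential
\[
N_G(x):=\sup\{\lambda>0:\ \g f(\lambda)(x)>\lambda\},\qquad \sup\emptyset:=0 .
\]
For example, $N_G=(\g\sigma)^{1/(1-q)}$ if $f=\sigma u^q$. We set $N_G^\gamma f(N_G)=N_G$ where $N_G$ is $0$ or $\infty$.

We write $A\approx B$ if $C^{-1}B\le A\le CB$; both sides may be infinite. Unless stated otherwise, constants depend only on $q$, $\gamma$ and $k$.

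\begin{Thm}\label{T1}
Let $G$ be a Green kernel, let $f$ satisfy \eqref{F}, let $\gamma>0$, and let $k>\frac{1+\gamma}{1-q}$ be an integer.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has at most one positive solution.
\item[(ii)] If $\W_kf<\infty$ a.e., then a positive solution exists. Whenever a positive solution $u$ exists,
\begin{equation}\label{main}
\g\big(u^\gamma f(u)\big)(x)\approx \W_kf(x)\qquad\text{for every }x\in X .
\end{equation}
\item[(iii)] If $f$ is nondecreasing in $\lambda$, then {\rm(ii)} holds with $\g\big(N_G^\gamma f(N_G)\big)$ in place of $\W_kf$.
\end{itemize}
\end{Thm}

To pass to the total energy we need a condition on the adjoint kernel $G^*(x,y):=G(y,x)$. We call $G$ a \emph{two-sided Green kernel} if both $G$ and $G^*$ are Green kernels. Let $\Gamma_k[V]$ denote the total mass of $\LL P_k[V]$; see \eqref{Gamma}. For $k=1$ this is Kac's scattering length \cite{Ka}.

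\begin{Thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, suppose that $G$ is two-sided. Then
\[
\E_\gamma[G,f]\approx\int_0^\infty\Gamma_k[V_\lambda]\,\lambda^\gamma\,d\lambda .
\]
If $f$ is nondecreasing in $\lambda$, then also $\E_\gamma[G,f]\approx\int_XN_G^\gamma f(N_G)\,dm$.
\end{Thm}

The next theorem says that, for every $f$ and every $\gamma$, solvability with finite energy depends only on the size of the quadratic form
\[
I_G[g]:=\int_X g\,\g g\,dm,\qquad g\ge0 .
\]
The kernels being compared need not be comparable pointwise. They may even have disjoint supports.

\begin{Thm}\label{T3}
Let $G$ be a two-sided Green kernel, let $f$ satisfy \eqref{F}, and let $\gamma>0$, $\kappa\ge1$. The following statements hold with constants depending only on $q,\gamma,\kappa$.
\begin{itemize}
\item[(i)] If $K$ is a two-sided Green kernel and $\kappa^{-1}I_K\le I_G\le\kappa I_K$, then
\[
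\E_\gamma[G,f]\approx\E_\gamma[K,f].
\]
In particular, $\E_\gamma[G,f]\approx\E_\gamma[G^*,f]$.
\item[(ii)] If $f$ is nondecreasing in $\lambda$, and $K$ is any nonnegative measurable kernel with $I_G\le\kappa I_K$, then $\E_\gamma[G,f]\le C\int_XN_K^\gamma f(N_K)\,dm$.
\end{itemize}
\end{Thm}

In the model case we obtain the criterion of \cite{SV} without symmetry, together with a pointwise form of it.

\begin{Cor}\label{C1}
Let $G$ be a Green kernel, let $f$ be given by \eqref{model}, and let $\gamma>0$. Any positive solution of \eqref{eq} satisfies
\begin{equation}\label{power}
\g\big(u^{\gamma+q}\sigma+u^\gamma\mu\big)\approx
\g\Big((\g\sigma)^{\frac{\gamma+q}{1-q}}\sigma+(\g\mu)^\gamma\mu\Big)\quad\text{in }X,
\end{equation}
and a positive solution exists if the right-hand side is finite a.e. If $G$ is two-sided, then $\E_\gamma[G,f]$ is comparable to the left-hand side of \eqref{SV}.
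\end{Cor}

Our principal application is to the problem
\begin{equation}\label{par}
\partial_tu-\operatorname{div}(\A\nabla u)=f(x,t,u)\quad\text{in }X=\Omega\times(0,T),
\end{equation}
with zero initial and lateral values. Here $\Omega\subseteq\R^n$ is any open set, $0<T\le\infty$, and $m$ is Lebesgue measure. The real measurable matrix $\A(x,t)$ need not be symmetric, and
\[
\A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |\A\xi|\le\Lambda|\xi| .
\]
Solutions are understood in the sense of \eqref{eq}, with the Green function $G_\A$ of \eqref{par}. Let $H$ be the Green function of $\partial_t-\Delta$ in $X$.

\begin{Cor}\label{C2}
If $f$ satisfies \eqref{F} and $\gamma>0$, then
\[
\E_\gamma[G_\A,f]\approx\E_\gamma[H,f]\approx\E_\gamma[H^*,f],
\]
with constants depending only on $q,\gamma,\Lambda$. When this quantity is finite,
\begin{equation}\label{grad}
\sup_{0<t<T}\int_\Omega u^{1+\gamma}dx+\iint_X\big|\nabla u^{\frac{1+\gamma}2}\big|^2dx\,dt\le C\,\E_\gamma[H,f].
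\end{equation}
For $f=\sigma(x,t)u^q+\mu(x,t)$, problem \eqref{par} has a positive solution in $L^{\gamma+q}(\sigma\,dm)\cap L^\gamma(\mu\,dm)$ if and only if
\begin{equation}\label{heat}
\h\sigma\in L^{\frac{\gamma+q}{1-q}}(\sigma\,dm)\quad\text{and}\quad \h\mu\in L^\gamma(\mu\,dm).
\end{equation}
If $\Omega=\R^n$, then $\h$ may be replaced in \eqref{heat} by
\begin{equation}\label{parab}
\K g(x,t):=\iint_{|x-y|^2<t-s}\frac{g(y,s)}{(t-s)^{n/2}}\,dy\,ds .
\end{equation}
\end{Cor}

Two limitations should be noted. The complete maximum principle is stronger than the weak maximum principle used in \cite{QV,SV,V1}, so Riesz kernels of order greater than $2$ are not covered. Also, we do not treat the endpoint $\gamma=0$, where bilateral estimates involve the intrinsic potentials of \cite{CV,V2}.

The method is as follows. We never move $\g$ from one factor of an integral to another, which is where symmetry is normally needed. Instead, we cut the density $f(u)$ along the level sets of $u$. Each piece is estimated on its own support, and the maximum principle extends the estimate to all of $X$. The outcome is a good-$\lambda$ inequality, in the spirit of Burkholder and Gundy \cite{BG}, in which potentials take the place of measures of sets. For two-sided kernels, an inequality between potentials implies the same inequality between total masses, and this leads to Theorems \ref{T2} and \ref{T3}.

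Sect.~\ref{S2} contains the facts about Green kernels that we need. In Sect.~\ref{S3} we estimate the generalized energy of a potential. Theorem \ref{T1} is proved in Sect.~\ref{S4}, and the remaining results in Sect.~\ref{S5}.

\section{Preliminaries}\label{S2}
\subsection{Kernels and potentials}
All functions are measurable. A \emph{potential} is a function $\g g$ with $g\ge0$.

\begin{Def}\label{def}
A measurable $G\colon X\times X\to[0,\infty]$ is a \emph{Green kernel} if:
\begin{itemize}
\item[(G1)] whenever $g,h\ge0$, $a\ge0$ is a constant, and $\g g\le\g h+a$ a.e. on $\{g>0\}$, this inequality holds everywhere in $X$;
\item[(G2)] there are sets $X_j\uparrow X$ such that each $\g\chi_{X_j}$ is bounded;
\item[(G3)] $\g\chi_E\equiv0$ only if $m(E)=0$.
\end{itemize}
\end{Def}

These properties are preserved when $m$ is restricted to a subset. We fix the sets $X_j$ with $m(X_j)<\infty$. By taking intersections, we may use the same sets for finitely many kernels. A function is \emph{elementary} if it is nonnegative, bounded, and vanishes outside some $X_j$.

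\subsection{Some known results}
Property (G1) is the complete maximum principle. It holds whenever $\g=\int_0^\infty Q_\tau\,d\tau$ for a measurable semigroup $(Q_\tau)$ of sub-Markov kernels \cite[Ch.~IX]{M}.

The Green function of \eqref{par} is nonnegative, satisfies the Chapman--Kolmogorov identity, and has integral at most $1$ in each of its two space variables. See \cite{A}; an unbounded $\Omega$ is handled by exhaustion. Hence
\[
Q_\tau g(x,t):=\int_\Omega G_\A(x,t;y,t-\tau)\,g(y,t-\tau)\,dy,
\]
with $Q_\tau g(x,t):=0$ for $\tau\ge t$, is such a semigroup, and (G1), (G2) follow. If $g$ is bounded and compactly supported, then $\g_\A g$ is the bounded weak solution of the linear problem with right-hand side $g$. This gives (G3). The adjoint kernel is the Green function of the backward operator with the transposed matrix. Thus $G_\A$ is a two-sided Green kernel.

Measure coefficients are included by a suitable choice of $m$. Let $G$ be the Green function of a symmetric uniformly elliptic operator, and let $m$ be a Radon measure that does not charge polar sets. Then (G1) is the Maria--Frostman domination principle (see \cite[1.V.10]{D} and \cite{He}). Property (G2) follows because the potential of a compact part of $m$ is finite $m$-a.e., and (G3) is clear. Measures of finite generalized energy do not charge polar sets \cite[Sect.~3]{SV}, so the choice $m=\sigma+\mu$ gives the setting of \cite{SV}.

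From now on $G$ is a Green kernel.

\begin{Lem}\label{L1}
Let $v=\g\eta+a$, where $\eta\ge0$ and $a\ge0$.
\begin{itemize}
\item[(i)] If the potential $u=\g\omega$ is finite a.e., and $\omega\le\eta$ a.e. on $\{u>v\}$, then $u\le v$.
\item[(ii)] If $\g|g|$ is bounded, and $g\le0$ a.e. on $\{\g g>v\}$, then $\g g\le v$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $\zeta=\min(\omega,\eta)$. We have $\g(\omega-\zeta)\le\g(\eta-\zeta)+a$ a.e. on $\{\omega>\zeta\}$, hence everywhere. Adding $\g\zeta$ gives (i). For (ii), apply (i) to the densities $g_+$ and $g_-+\eta$.
\end{proof}

The inequalities in the next lemma are of the type found in \cite{GV}. We include the short proof.

\begin{Lem}\label{L2}
Let $v=\g g$ be a potential, and let $h$ be a potential or a nonnegative constant. Then $v>0$ a.e. on $\{g>0\}$, and
\begin{gather}
\g(g\chi_{\{v\le h\}})\le\min(v,h),\qquad \g(g\chi_{\{v>a\}})\ge v-a\quad(a>0),\label{cut}\\
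v^{1+s}\le(1+s)\,\g(v^sg)\qquad(s>0).\label{convex}
\end{gather}
If $0<q<1$, then at every point where $v$ and $h$ are finite,
\begin{equation}\label{concave}
\g\big((h/v)^qg\big)\le(1-q)^{-1}v^{1-q}h^q .
\end{equation}
\end{Lem}
\begin{proof}
The first inequality in \eqref{cut} follows from (G1), and it implies the second. With $h=0$ it gives the positivity of $v$, by (G3). Integrating the second inequality against $sa^{s-1}da$ over $0<a<v(x)$ gives \eqref{convex}. Finally,
\[
\g\big((h/v)^qg\big)=q\int_0^\infty\g(g\chi_{\{v\le ah\}})\frac{da}{a^{1+q}}
\le q\int_0^\infty\min(v,ah)\frac{da}{a^{1+q}},
\]
which is \eqref{concave}.
\end{proof}

\subsection{Iterated resolvents}
Let $V$ be elementary. For each bounded $h$ there is a unique bounded solution $w=R_Vh$ of
\[
w=\g\big(V(h-w)\big).
\]
We recall the classical argument. By Lemma \ref{L1}(ii), any bounded solution satisfies $\min(0,\inf h)\le w\le\max(0,\sup h)$. Applied to $\tau V$, this gives
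\[
\|y\|_\infty\le2\|y+\tau\g(Vy)\|_\infty,\qquad 0\le\tau\le1,
\]
for bounded $y$. By the method of continuity, $y+\g(Vy)=h$ is uniquely solvable, and $w=h-y$.

Thus $R_V$ is a positive linear operator, $R_V1\le1$, and $R_Vh\le\g(Vh)$ for $h\ge0$. The functions $R_V^k1$ decrease with $k$. Consequently
\begin{equation}\label{density}
R_V^k1=\g\big(V(R_V^{k-1}1-R_V^k1)\big)
\end{equation}
is a potential for $k\ge1$.

\begin{Lem}\label{L3}
Let $V$ and $V'$ be elementary, and let $k\ge1$.
\begin{itemize}
\item[(i)] If $p$ is a potential and $V\le V'$ a.e. on $\{p<1\}$, then $R_V^k1\le R_{V'}^k1+p$.
\item[(ii)] $R_{V+V'}^{2k}1\le R_V^k1+R_{V'}^k1$.
\item[(iii)] $(R_V1)^k\le k!\,R_V^k1$.
\end{itemize}
\end{Lem}
\begin{proof}
Write $y_i=R_V^i1$, $y'_i=R_{V'}^i1$ and $z_i=R_{V+V'}^i1$.

(i) We use induction, starting from the trivial case $k=0$. By \eqref{density}, $y_k-y_k'=\g g$, where
\[
g=V(y_{k-1}-y_k)-V'(y'_{k-1}-y'_k).
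\]
On $\{y_k-y_k'>p\}$ we have $p<1$ and $0\le y_{k-1}-y_k\le y'_{k-1}-y'_k$. So $g\le0$ a.e. there, and Lemma \ref{L1}(ii) applies.

(ii) We show that $z_{i+j}\le y_i+y'_j$ by induction on $i+j$. This is trivial if $ij=0$. Otherwise $z_{i+j}-y_i-y_j'=\g g$, where
\begin{align*}
g={}&V\big[(z_{i+j-1}-y_{i-1})-(z_{i+j}-y_i)\big]\\
&+V'\big[(z_{i+j-1}-y'_{j-1})-(z_{i+j}-y'_j)\big].
\end{align*}
By the induction hypothesis both brackets are negative on $\{\g g>0\}$. Hence $\g g\le0$.

(iii) Let $w=R_V1$, $a>0$ and $z=R_V\chi_{\{w\le a\}}$. Since $z\le w$, the density $V(\chi_{\{w\le a\}}-z)$ of $z$ is nonpositive on $\{z>a\}$. Thus $z\le a$, and $R_V\chi_{\{w>a\}}\ge(w-a)_+$. Integration against $ia^{i-1}da$ gives $R_V(w^i)\ge w^{i+1}/(i+1)$ for $i\ge1$. Iterating this proves (iii).
\end{proof}

By (i) with $p=0$, the function $R_V^k1$ increases with $V$. For arbitrary $V\ge0$ we define
\[
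P_k[V]:=\sup\{R_{V'}^k1:\ V'\le V,\ V'\text{ elementary}\}.
\]
This is the increasing limit along $V'=\min(V,j)\chi_{X_j}$, so (i) and (ii) extend to $P_k$. The families $(V_\lambda)$ used below are nonincreasing in $\lambda$. Hence so is $P_k[V_\lambda]$, and its integrals in $\lambda$ are monotone limits of Riemann sums.

\section{Generalized energy of potentials}\label{S3}
The results of this section are linear.

\begin{Thm}\label{TE}
Let $\gamma>0$, let $u=\g\omega$ be a potential that is finite a.e., and let $V_\lambda\ge0$ be nonincreasing in $\lambda>0$. Put $W=\int_0^\infty P_k[V_\lambda]\lambda^\gamma d\lambda$.
\begin{itemize}
\item[(i)] Suppose that $\omega$ is elementary and that, for each $\lambda$, $\omega\le2\lambda V_\lambda$ a.e. on $\{\lambda<u\le2\lambda\}$. Then $\g(u^\gamma\omega)\le CW$ in $X$.
\item[(ii)] Suppose that $0\le q<1$, $k>\frac{1+\gamma}{1-q}$ and that, for each $\lambda$, $V_\lambda\le\lambda^{q-1}u^{-q}\omega$ a.e. on $\{u\le\lambda\}$. Then $W\le C\g(u^\gamma\omega)$ in $X$.
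\end{itemize}
\end{Thm}

Here $u^{-q}\omega:=0$ where $u=0$. We use the notation
\[
E_\lambda:=\{\lambda<u\le2\lambda\},\qquad \omega_\lambda:=\omega\chi_{\{u>\lambda/2\}} .
\]
By \eqref{cut},
\begin{equation}\label{level}
\g\omega_\lambda>\lambda/2\quad\text{on }\{u>\lambda\}.
\end{equation}
Also, almost everywhere,
\begin{equation}\label{layer}
\gamma\int_0^\infty\chi_{E_\lambda}\lambda^{\gamma-1}d\lambda=(1-2^{-\gamma})u^\gamma,\qquad
\gamma\int_0^\infty\omega_\lambda\lambda^{\gamma-1}d\lambda=2^\gamma u^\gamma\omega .
\end{equation}

Part (ii) requires an inequality of Hardy type. Weak-type bounds for quotients of potentials were used for quasi-symmetric kernels in \cite{QV,V1}. We use them with respect to the measure $G(x,\cdot)\rho\,dm$, for which no symmetry is needed.

\begin{Lem}\label{LH}
Let $\rho\ge0$ and $Sg:=\g(\rho g)$, and suppose that $z:=S1$ is finite a.e. If $\alpha>0$ and $l\ge0$ is an integer, then
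\[
S^{l+1}(z^\alpha)\le C(l,\alpha)\,S(z^{l+\alpha})\quad\text{in }X .
\]
\end{Lem}
\begin{proof}
Fix $x$, and let $\|\cdot\|_p$ denote the (quasi)norm of $L^p(\nu)$, where $d\nu=G(x,\cdot)\rho\,dm$. Note that $0<z<\infty$ $\nu$-a.e.

Let $g\ge0$, $a>0$ and $E=\{Sg>az\}$. On $E$ we have $S\chi_E\le z\le Sg/a$. By (G1), $S\chi_E(x)\le Sg(x)/a$, that is, $\nu(E)\le\|g\|_1/a$. Since $S(g\chi_{\{g\le a/2\}})\le az/2$, it follows that
\[
\nu(\{Sg>az\})\le\frac2a\int_{\{g>a/2\}}g\,d\nu .
\]
Integration against $pa^{p-1}da$ gives $\|Sg/z\|_p\le C_p\|g\|_p$ for $p>1$.

Put $s=l+\alpha$. We may assume that $\|z\|_s<\infty$. By H\"older's inequality, for $1\le i\le l$,
\[
\|S^i(z^\alpha)\|_{s/(\alpha+i)}\le C\,\|z\|_s\,\|S^{i-1}(z^\alpha)\|_{s/(\alpha+i-1)},
\]
because the last exponent exceeds $1$. Hence $\|S^l(z^\alpha)\|_1\le C\|z\|_s^s$, which is the assertion at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TE}]
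(i) Fix $\lambda>0$ and $0<\epsilon\le1/2$. The function $V=\omega\chi_{E_\lambda}/(2\lambda)$ is elementary, and $V\le V_\lambda$ a.e. Put $w=R_V1$, and split $E_\lambda$ into
\[
E'=E_\lambda\cap\{w\le\epsilon\},\qquad E''=E_\lambda\cap\{w>\epsilon\}.
\]
We have $\omega\chi_{E'}\le4\lambda V(1-w)$. Together with \eqref{level}, this yields
\[
\g(\omega\chi_{E'})\le4\lambda w\le4\epsilon\lambda\le8\epsilon\,\g\omega_\lambda\quad\text{on }E' .
\]
By Lemma \ref{L3}(iii),
\[
\g(\omega\chi_{E''})\le u\le2\lambda\le2k!\,\epsilon^{-k}\lambda\,R_V^k1\quad\text{on }E'' .
\]
In both chains the last term is a potential. By (G1), the inequalities between the first and last terms hold everywhere. Adding them, we get the good-$\lambda$ inequality
\[
\g(\omega\chi_{E_\lambda})\le8\epsilon\,\g\omega_\lambda+2k!\,\epsilon^{-k}\lambda\,P_k[V_\lambda]\quad\text{in }X .
\]
Integrate it against $\gamma\lambda^{\gamma-1}d\lambda$. By \eqref{layer},
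\[
(1-2^{-\gamma})\,\g(u^\gamma\omega)\le2^{\gamma+3}\epsilon\,\g(u^\gamma\omega)+2\gamma\,k!\,\epsilon^{-k}W .
\]
Since $\omega$ is elementary, $\g(u^\gamma\omega)$ is bounded. It remains to take $\epsilon$ small.

(ii) The hypothesis on $V_\lambda$ persists when $q$ is increased. We may therefore assume that $q>0$ and that
\[
\theta:=\frac{1+\gamma}{1-q}=k-1+\alpha,\qquad0<\alpha<1 .
\]
Note that $k\ge2$. Let $\rho=u^{-q}\omega$, and let $S$ and $z$ be as in Lemma \ref{LH}. By \eqref{concave}, $z\le u^{1-q}/(1-q)$ a.e.

By \eqref{level}, Lemma \ref{L3}(i) applies with $p=\frac2\lambda\g\omega_\lambda$. It gives
\begin{equation}\label{split}
P_k[V_\lambda]\le\tfrac2\lambda\,\g\omega_\lambda+P_k[\lambda^{q-1}\rho].
\end{equation}
By \eqref{layer}, the first term contributes $C\g(u^\gamma\omega)$ to $W$.

If $V\le\tau\rho$ is elementary, then $R_V1\le\min(1,\tau z)$, and $R_Vh\le\tau Sh$ for $h\ge0$. Hence $P_k[\tau\rho]\le\tau^{k-1}S^{k-1}\min(1,\tau z)$. After the substitution $\tau=\lambda^{q-1}$, the second term of \eqref{split} contributes
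\begin{align*}
\frac1{1-q}\int_0^\infty P_k[\tau\rho]\frac{d\tau}{\tau^{1+\theta}}
&\le C\,S^{k-1}\Big(\int_0^\infty\min(1,\tau z)\frac{d\tau}{\tau^{1+\alpha}}\Big)\\
&\le C\,S^{k-1}(z^\alpha)\le C\,S(z^{\theta-1})\le C\,\g(u^\gamma\omega).
\end{align*}
Here we used Lemma \ref{LH} with $l=k-2$, and the identity $(1-q)(\theta-1)=\gamma+q$.
\end{proof}

\section{Positive solutions to sublinear equations}\label{S4}
We begin with a comparison principle that needs no growth condition. Its second step is Krasnosel'skii's iteration \cite{Kr}, which is also used in \cite{V2}. Let $A_q>1$ be the root of $A=1+A^q/(1-q)$.

\begin{Lem}\label{LC}
Let $f\ge0$ satisfy the right-hand inequality in \eqref{F}. Let the potentials $u=\g\omega$ and $v=\g\eta$ be finite a.e. Suppose that
\[
v>0,\qquad\omega\le f(u),\qquad\eta\ge f(v)\qquad\text{a.e. on }\{\omega>0\}.
\]
Then $u\le v$ in $X$.
\end{Lem}
\begin{proof}
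We have $\omega\le(u/v)^q\eta$ a.e. on $\{\omega>0,\ u>v\}$. By \eqref{cut} and \eqref{concave},
\[
u\le\g(\omega\chi_{\{u\le v\}})+\g\big((u/v)^q\eta\big)\le v+(1-q)^{-1}v^{1-q}u^q\quad\text{a.e.}
\]
Hence $u\le A_qv$ a.e.

If $u\le Av$ a.e. with $A\ge1$, then $\omega\le A^q\eta$ a.e. on $\{u>A^qv\}$. Lemma \ref{L1}(i) then gives $u\le A^qv$ in $X$. Iteration yields $u\le v$.
\end{proof}

\begin{Lem}\label{LA}
Let $f$ satisfy \eqref{F}. There are elementary functions $\omega_j$ whose potentials $u_j=\g\omega_j$ increase with $j$ and have the following properties.
\begin{itemize}
\item[(i)] $\omega_j\le f(u_j)$ on $\{\omega_j>0\}$.
\item[(ii)] Equation \eqref{eq} has a positive solution $u$ if and only if $\sup_ju_j<\infty$ a.e. In that case $u_j\to u$ and $\omega_j\to f(u)$ a.e.
\end{itemize}
\end{Lem}
\begin{proof}
Fix $r\in(q,1)$, and put
\[
Y_j=X_j\cap\{f(\cdot,1)\ge1/j\},\qquad f_j(x,\lambda)=\chi_{Y_j}(x)\min\big(f(x,\lambda),j\lambda^r\big),
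\]
with $f_j(x,0)=0$. Then $f_j\uparrow f$, and $f_j$ satisfies \eqref{F} with $r$ in place of $q$.

For $\lambda\le\lambda_j:=j^{-2/(r-q)}$ we have $f\ge\lambda^q/j\ge j\lambda^r$ on $Y_j$, so $f_j=j\lambda^r\chi_{Y_j}$. For $\lambda\ge\lambda_j$ the function $f_j$ is locally Lipschitz in $\lambda$, and
\[
\partial_\lambda f_j\ge-\beta f_j/\lambda\ge-B,\qquad B:=\beta j\lambda_j^{r-1}.
\]
Put $V=B\chi_{Y_j}$. It follows that $\Phi v:=R_V\big(v+f_j(v)/B\big)$ preserves the order of bounded nonnegative functions. The fixed points of $\Phi$ are the bounded nonnegative solutions of $v=\g f_j(v)$.

If $v=\g g$, where $g\ge0$ is bounded and vanishes outside $Y_j$, then $v=R_V(v+g/B)$. So $v\le\Phi v$ if $g\le f_j(v)$, and $v\ge\Phi v$ if $g\ge f_j(v)$. Let $z=\g\chi_{Y_j}$ and
\[
\underline v=c\,\g\big(z^{\frac r{1-r}}\chi_{Y_j}\big),\qquad\overline v=Mz .
\]
For large $M$ we have $\overline v\ge\Phi\overline v$, since $z$ is bounded and $r<1$. By \eqref{convex}, $\underline v\ge c(1-r)z^{1/(1-r)}$. For small $c>0$ we thus have $\underline v\le\min(\lambda_j,\overline v)$ and $\underline v\le\Phi\underline v$.

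The iterates $\Phi^i\underline v$ increase to a bounded function $u_j$. By dominated convergence in the equation defining $R_V$, we have $u_j=\g\omega_j$ with $\omega_j=f_j(u_j)$. Moreover, $u_j\ge\underline v>0$ a.e. on $Y_j$. Lemma \ref{LC}, applied to $f_j$, shows that $u_j\le u_{j+1}$, and that $u_j\le u$ for any positive solution $u$.

Suppose now that $v=\sup_ju_j$ is finite a.e. Then $v>0$ and $\omega_j\to f(v)$ a.e. By Fatou's lemma, $u:=\g f(v)\le v$. Let $0<\epsilon<1$. Applying \eqref{cut} with $h=\epsilon u_i$ and letting $i\to\infty$, we obtain $\g(\omega_j\chi_{\{u_j<\epsilon v\}})\le\epsilon v$. Therefore
\[
u_j\le\epsilon v+\g(\omega_j\chi_{\{u_j\ge\epsilon v\}}).
\]
By \eqref{F}, the last density is at most $\epsilon^{-\beta}f(v)$. Dominated convergence gives $v\le\epsilon v+u$ wherever $v<\infty$. Thus $u=v$ a.e., and $u$ is a positive solution. By Lemma \ref{LC} it is the only one.
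\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Lemma \ref{LC}.

(ii) By \eqref{F}, $\omega_j\le2\lambda V_\lambda$ on $\{\lambda<u_j\le2\lambda\}$. So \eqref{convex} and Theorem \ref{TE}(i) give
\begin{equation}\label{apriori}
u_j^{1+\gamma}\le(1+\gamma)\,\g(u_j^\gamma\omega_j)\le C\,\W_kf .
\end{equation}
Existence now follows from Lemma \ref{LA}, and the upper bound in \eqref{main} from Fatou's lemma.

If $u$ is a positive solution and $\omega=f(u)$, then \eqref{F} gives $V_\lambda\le\lambda^{q-1}u^{-q}\omega$ a.e. on $\{u\le\lambda\}$. The lower bound in \eqref{main} is therefore Theorem \ref{TE}(ii).

(iii) Write $N=N_G$. Let $u$ be a positive solution and $\omega=f(u)$. Since $f$ is nondecreasing, $f(\lambda)\le\omega+(\lambda/u)^q\omega$ a.e. By \eqref{concave},
\[
\g f(\lambda)\le u+(1-q)^{-1}u^{1-q}\lambda^q
\]
wherever $u<\infty$. Hence $N\le A_qu$, and
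\begin{equation}\label{Nlow}
N^\gamma f(N)\le C\,u^\gamma f(u)\quad\text{a.e.}
\end{equation}

For the opposite bound, let $u=u_j$ and $\omega=\omega_j$, and use the notation of Sect.~\ref{S3}. Let $0<\epsilon<1$ and $D=\{N<\epsilon u\}$. Then
\begin{equation}\label{offD}
u^\gamma\omega\le\epsilon^{-\gamma-q}N^\gamma f(N)\quad\text{outside }D .
\end{equation}
On $D\cap E_\lambda$ we have $N<2\epsilon\lambda$, and so
\begin{equation}\label{onD}
\g(\omega\chi_{D\cap E_\lambda})\le\g f(2\lambda)\le\epsilon^{-q}\,\g f(2\epsilon\lambda)\le2\epsilon^{1-q}\lambda\quad\text{on }D\cap E_\lambda .
\end{equation}
By \eqref{level} and (G1), $\g(\omega\chi_{D\cap E_\lambda})\le4\epsilon^{1-q}\g\omega_\lambda$ in $X$. For small $\epsilon$, \eqref{layer} now gives $\g(u^\gamma\omega\chi_D)\le\frac12\g(u^\gamma\omega)$. Together with \eqref{offD}, this proves \eqref{apriori} with $\g(N^\gamma f(N))$ in place of $\W_kf$. We conclude as in (ii).
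\end{proof}

\section{Total energy and its stability}\label{S5}
For a two-sided kernel, the total mass of a density can be recovered from its potential.

\begin{Lem}\label{LM}
If $G$ is two-sided, there are functions $\phi_i\ge0$ such that
\[
\int_X\phi_i\,\g g\,dm\ \uparrow\ \int_Xg\,dm\qquad\text{for every }g\ge0 .
\]
In particular, $\g g\le\g h$ implies $\int g\,dm\le\int h\,dm$.
\end{Lem}
\begin{proof}
Let $w_i$ be the function $R_V1$ for the kernel $G^*$ and $V=i\chi_{X_i}$. Thus $w_i=\g^*\phi_i$, where $\phi_i=i\chi_{X_i}(1-w_i)$. By Lemma \ref{L3}(i), $w_i$ increases to some $w\le1$. For $i\ge j$ we have $\g^*(\chi_{X_j}(1-w))\le1/i$, so $w=1$ a.e. by (G3). Finally, $\int\phi_i\,\g g\,dm=\int w_i\,g\,dm$.
\end{proof}

For elementary $V$ we define
\begin{equation}\label{Gamma}
\Gamma_k[V]:=\int_XV\big(R_V^{k-1}1-R_V^k1\big)\,dm .
\end{equation}
By \eqref{density} and Lemma \ref{LM}, this quantity increases with $V$. For general $V\ge0$ we take the supremum over elementary minorants. In all cases $\int\phi_iP_k[V]\,dm\uparrow\Gamma_k[V]$.

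Since $\g^*\chi_{X_j}$ is bounded, the potential of an integrable function is integrable over each $X_j$. In particular, \eqref{convex} gives $\int_{X_l}u_j^{1+\gamma}dm\le C_l\int u_j^\gamma\omega_j\,dm$ for the sequence of Lemma \ref{LA}. That lemma and Fatou's lemma then show that
\begin{equation}\label{sup}
\E_\gamma[G,f]\le\sup_j\int_Xu_j^\gamma\omega_j\,dm .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Multiply the second inequality of \eqref{apriori} by $\phi_i$, integrate, and let $i\to\infty$. In view of \eqref{sup}, this gives the upper bound for $\E_\gamma[G,f]$. The lower bound is trivial if there is no positive solution. Otherwise it follows in the same way from \eqref{main}. For nondecreasing $f$, use the corresponding estimates from the proof of Theorem \ref{T1}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u=u_j$ and $\omega=\omega_j$ be given by Lemma \ref{LA} for the kernel $G$, and put $b(\lambda)=\int\omega_\lambda\,dm$. We claim that every elementary $g$ vanishing outside $E_\lambda$ satisfies
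\begin{equation}\label{cap}
\Big(\int_Xg\,dm\Big)^2\le\frac{8\,b(\lambda)}{\lambda}\,I_G[g].
\end{equation}
We may assume that $\int g\,dm>0$. Let $\tau=2I_G[g]/\int g\,dm$ and $g'=g\chi_{\{\g g\le\tau\}}$. By Chebyshev's inequality, $\int g'\,dm\ge\frac12\int g\,dm$. By \eqref{level}, $\g g'\le(2\tau/\lambda)\g\omega_\lambda$ on $\{g'>0\}$, and hence everywhere. Lemma \ref{LM} gives $\int g'\,dm\le2\tau b(\lambda)/\lambda$, which proves \eqref{cap}.

(i) Fix an integer $k>\frac{1+\gamma}{1-q}$. In this part of the proof, $R_V$ and $\Gamma_k$ refer to the kernel $K$. We show that, for $0<\epsilon<1$,
\begin{equation}\label{good}
\int_{E_\lambda}\omega\,dm\le\epsilon\,b(\lambda)+C(\epsilon,\kappa,k)\,\lambda\,\Gamma_k[V_\lambda].
\end{equation}
Put $V=\omega\chi_{E_\lambda}/(2\lambda)\le V_\lambda$ and $M=\int V\,dm$. We may assume that $2\lambda M>\epsilon\,b(\lambda)$.

Since $\g V\le1$ on $E_\lambda$, we have $I_K[V]\le\kappa M$. Let
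\[
V'=(4\kappa)^{-1}V\chi_{\{\K V\le2\kappa\}} .
\]
Chebyshev's inequality and (G1) give
\[
\frac M{8\kappa}\le\int_XV'\,dm\le M,\qquad \K V'\le\frac12 .
\]
Thus $w=R_{V'}1$ satisfies $w\le\frac12$, and consequently $w\ge\frac12\K V'$. By \eqref{cap},
\[
\int_XV'w\,dm\ge\frac{I_G[V']}{2\kappa}\ge\frac1{2\kappa}\cdot\frac{\epsilon}{16M}\cdot\frac{M^2}{64\kappa^2}=2cM,\qquad c:=2^{-12}\kappa^{-3}\epsilon .
\]
It follows that $\int_{\{w>c\}}V'\,dm\ge cM$. By Lemma \ref{L3}(iii),
\[
\K(V'\chi_{\{w>c\}})\le k!\,c^{-k}R_{V'}^k1
\]
on $\{w>c\}$, and hence everywhere. Lemma \ref{LM} for $K$ yields
\[
cM\le k!\,c^{-k}\,\Gamma_k[V']\le k!\,c^{-k}\,\Gamma_k[V_\lambda],
\]
and \eqref{good} follows.

Integrate \eqref{good} against $\gamma\lambda^{\gamma-1}d\lambda$, use \eqref{layer}, and take $\epsilon$ small. Since $\int u^\gamma\omega\,dm<\infty$, we obtain
\[
\int_Xu^\gamma\omega\,dm\le C\int_0^\infty\Gamma_k[V_\lambda]\lambda^\gamma d\lambda\le C\,\E_\gamma[K,f]
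\]
by Theorem \ref{T2}. Now \eqref{sup} gives $\E_\gamma[G,f]\le C\,\E_\gamma[K,f]$. The roles of $G$ and $K$ can be interchanged. The last assertion of (i) holds because $I_{G^*}=I_G$.

(ii) Let $D=\{N_K<\epsilon u\}$ and $g=\omega\chi_{D\cap E_\lambda}$. No property of the kernel was used in \eqref{offD} and \eqref{onD}, so both hold for $K$. Thus
\[
I_G[g]\le\kappa I_K[g]\le2\kappa\,\epsilon^{1-q}\lambda\int_Xg\,dm .
\]
By \eqref{cap}, $\int g\,dm\le16\kappa\,\epsilon^{1-q}b(\lambda)$. For small $\epsilon$, \eqref{layer} gives $\int_Du^\gamma\omega\,dm\le\frac12\int_Xu^\gamma\omega\,dm$. The assertion follows from \eqref{offD} and \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $\rho\ge0$ and $1<\theta<k$ we have
\begin{equation}\label{J}
J_\theta\rho:=\int_0^\infty P_k[\rho/\lambda]\,\lambda^{\theta-1}d\lambda\approx\g\big((\g\rho)^{\theta-1}\rho\big).
\end{equation}
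For elementary $\rho$ this is Theorem \ref{TE} with $\omega=\rho$, $q=0$ and $\gamma=\theta-1$. The general case follows by monotone convergence.

Now $V_\lambda=\lambda^{q-1}\sigma+\lambda^{-1}\mu$. Take $k>\theta:=\frac{1+\gamma}{1-q}$, and put
\[
Z=\int_0^\infty\big(P_k[\lambda^{q-1}\sigma]+P_k[\lambda^{-1}\mu]\big)\lambda^\gamma d\lambda=\frac{J_\theta\sigma}{1-q}+J_{1+\gamma}\mu .
\]
By \eqref{J}, $Z$ is comparable to the right-hand side of \eqref{power}. By Lemma \ref{L3}(i) and (ii), $\W_{2k}f\le Z\le2\W_kf$. Theorem \ref{T1}, applied with $k$ and with $2k$, gives \eqref{power} and the existence statement.

If $G$ is two-sided, \eqref{SV} makes the right-hand side of \eqref{power} finite a.e. The last assertion then follows from \eqref{power} and Lemma \ref{LM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $g\ge0$ be bounded, with compact support in $\Omega\times(0,\tau)$ for some $\tau<T$. Put
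\[
[v]^2:=\int_\Omega v(x,\tau)^2dx+\int_0^\tau\!\!\int_\Omega|\nabla v|^2dx\,dt .
\]
For $v_\A=\g_\A g$, the energy identity gives $I_{G_\A}[g]\approx[v_\A]^2$. If $\mathcal B$ is another admissible matrix, then $z=v_\A-v_{\mathcal B}$ has zero initial and lateral values and solves
\[
\partial_tz-\operatorname{div}(\A\nabla z)=\operatorname{div}\big((\A-\mathcal B)\nabla v_{\mathcal B}\big).
\]
Testing with $z$, we get $[z]\le C[v_{\mathcal B}]$. Hence
\begin{equation}\label{forms}
I_{G_\A}[g]\le C\,[v_{\mathcal B}]^2,
\end{equation}
where $C$ depends only on the constant $\Lambda$ of $\A$ and on $\sup|\mathcal B|$. Thus $I_{G_\A}[g]\approx I_H[g]$, and this extends to all $g\ge0$ by monotone convergence. Theorem \ref{T3}(i) gives the first assertion. Corollary \ref{C1}, applied to $H$, then gives the criterion \eqref{heat}.

Test the equation for $v=v_\A$ with $(v^\gamma-\epsilon^\gamma)_+$ and let $\epsilon\to0$. For $0<t<T$ this yields
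\[
\frac1{1+\gamma}\int_\Omega v(x,t)^{1+\gamma}dx+\gamma\int_0^t\!\!\int_{\{v>0\}} v^{\gamma-1}\A\nabla v\cdot\nabla v\,dx\,ds\le\int_Xv^\gamma g\,dm .
\]
Letting $g\uparrow f(u)$ and using weak lower semicontinuity, we obtain \eqref{grad}.

Finally, let $\Omega=\R^n$, and let $K$ be the kernel of \eqref{parab}. Constants may now depend on $n$. For $0<a<1$, let $H_a$ be the Gaussian kernel of $\partial_t-a\Delta$. Considering separately the regions $|x-y|^2<t-s$ and $|x-y|^2\ge t-s$, we see that
\[
H_a\le(4\pi a)^{-n/2}K+a^{-n/2}e^{-\frac{1-a}{4a}}H .
\]
On the other hand, \eqref{forms} with $\A=\mathrm{Id}$ and $\mathcal B=a\,\mathrm{Id}$ gives $I_H[g]\le Ca^{-1}I_{H_a}[g]$. For small $a$, these two inequalities imply $I_H\le CI_K$.

Apply Theorem \ref{T3}(ii) to a nonlinearity $f=\rho(x,t)\ge0$ that does not depend on $u$. Then $N_K=\K\rho$, and for every $s>0$ we get
\[
\int_X(\h\rho)^s\rho\,dm\le C(n,s)\int_X(\K\rho)^s\rho\,dm .
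\]
The reverse inequality holds because $K\le CH$.
\end{proof}

\begin{Rem}
Let $\Omega$ be a bounded domain and $\LL=-\Delta+b\cdot\nabla$, where $b$ is smooth, bounded and divergence free. Its Green function $G_b$ is a two-sided Green kernel. For bounded $g\ge0$ and $v=\g_bg$ we have $I_{G_b}[g]=\|\nabla v\|_2^2\le I_{G_0}[g]$. By Theorems \ref{T3}(ii) and \ref{T2},
\[
\E_\gamma[G_b,f]\le C(q,\gamma)\,\E_\gamma[G_0,f]
\]
for every nondecreasing $f$ satisfying \eqref{F}. Thus an incompressible drift, however strong, can increase the generalized energy only by a bounded factor.
\end{Rem}

\end{document}
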